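\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumerate, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\GL}{GL}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Zb}{\breve{\mathbb{Z}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
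\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\tC}{\widetilde{C}}

\title{A single weight for the exotic congruence of Picard modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p>3$ be inert in an imaginary quadratic field. S\"onne showed that a mod $p$ Picard
eigenform of irregular weight $(k,2)$, with $0\le k\le p-1$, is congruent to a form on a definite
unitary group having one of two weights $\lambda_1,\lambda_2$. We prove that $\lambda_1$ always
occurs, with no hypothesis on the eigenform. For $k\ge1$ the natural map to weight $\lambda_1$ is
injective. For $k=0$ injectivity fails: up to semisimplification, the kernel is the first \'etale
cohomology of the Picard surface with coefficients in $\Sym^{p-1}$. From this we obtain the
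congruence for $k=0$ after adding level at one auxiliary prime.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this paper we determine the weight of the exotic congruence that S\"onne \cite{Son} constructs
for mod $p$ Picard modular forms of irregular weight. We begin by recalling the setting and what is
known. Throughout, $p>3$ is a prime that is inert in an imaginary quadratic field $E$, and
$\F=\overline{\F}_p$.

\subsection{Mod $p$ Picard modular forms}
Let $G$ and $G'$ be the unitary similitude groups attached to $E$ of signatures $(2,1)$ and $(3,0)$.
We identify $G'(\A_f)$ with $G(\A_f)$ and fix a neat level $K=K^pK_p$, with $K_p$ hyperspecial.
This gives a Picard modular surface $\Sh_K$ and a Shimura set $\Sh'_K$.

Let $\tau_0,\tau_1:\cO_E\to\F$ be the two homomorphisms, and let $\cH_i$ be the $\tau_i$-part of
the first de Rham cohomology of the universal abelian threefold $\mathcal A$. Write
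$\cP\subseteq\cH_0$ for the Hodge bundle, of rank $2$, and $\delta$ for the multiplier line bundle.
As in \cite[\S3]{Son}, put
\[
 \omega(a,b,c,d)=\Sym^{a-b}\cP\otimes(\det\cP)^{b}\otimes(\cH_0/\cP)^{c}\otimes\delta^d,
 \qquad M_K(\lambda)=H^0(\Sh_{K,\F},\omega(\lambda)).
\]
For a representation $\sigma$ of $G(\F_p)$, let $S_K(\sigma)=H^0(\Sh'_{K,\F},\omega'(\sigma))$ be
the space of algebraic modular forms of weight $\sigma$. The spherical Hecke algebra $\mathbf T$,
taken at the primes other than $p$ where $K$ is hyperspecial, acts on these spaces. We write
$L(\mu)$ for the irreducible representation of highest weight $\mu$. The weights of interest are
\begin{equation}\label{eq:weights}
 \lambda=(a,b,b-2,d),\qquad 0\le k:=a-b\le p-1,\qquad \lambda_1=(p+b-1,\,a,\,b,\,d-1).
\end{equation}
Up to twists, $\lambda$ is the irregular weight $(k,2)$.

\subsection{The work of S\"onne}
By Vollaard \cite{Vol}, the supersingular locus is a union of Fermat curves indexed by $\Sh'_K$.
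Following an idea of Kansal--Levin--Savitt \cite{KLS} for Hilbert modular forms, S\"onne restricts
forms to these curves. The sections over one curve have $L(\lambda_1)$ as a quotient, so there is a
Hecke-equivariant \textit{transfer map}
\[
 J_\lambda:M_K(\lambda)\longrightarrow S_K(L(\lambda_1)).
\]
For $k\le p-2$ the quotient map has a kernel, which is a dual Weyl module $W(\lambda_2)$.
Accordingly, \cite[Theorem 6.3]{Son} places each eigensystem of $M_K(\lambda)$ in either
$S_K(L(\lambda_1))$ or $S_K(W(\lambda_2))$. It gives a definite weight only for $k=p-1$.

The problem of removing $\lambda_2$ is discussed in \cite[Remark 1.7 and \S1.9]{Son}. An argument
on the Emerton--Gee stack is anticipated there for $1<k<p-1$, and a result for generic
eigensystems is announced for $k=0$. It is also observed that the reduced Rapoport--Zink space
does not carry enough information to remove $\lambda_2$.

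\subsection{Main results}
By an \textit{auxiliary prime} we mean an odd prime $q\ne p$, inert in $E$, at which $K$ is
hyperspecial. We let $K(q)$ be the kernel of $K\to G(\F_q)$. An eigensystem is \textit{generic} if,
for some odd split prime $\ell\neq p$ at which $K$ is hyperspecial, its three Satake parameters
satisfy $\alpha_i/\alpha_j\ne\ell$ for $i\ne j$.

\begin{theorem}\label{thm:main}
Let $\lambda$ and $\lambda_1$ be as in \eqref{eq:weights}.
\begin{enumerate}[(i)]
\item If $1\le k\le p-1$, then $J_\lambda$ is injective. In particular, every eigensystem appearing
in $M_K(\lambda)$ appears in $S_K(L(\lambda_1))$.
\item If $k=0$ and $q$ is any auxiliary prime, then every eigensystem appearing in $M_K(\lambda)$
appears, away from $q$, in $S_{K(q)}(L(\lambda_1))$.
\item If $k=0$, then $J_\lambda$ is injective on the generalized eigenspace of every generic
eigensystem. However, $J_\lambda$ is not injective once $K^p$ is small enough.
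\end{enumerate}
\end{theorem}

Parts (ii) and (iii) follow from a description of the kernel. Let $\V_i$ be the $\tau_i$-part of
the local system $H^1_{\text{\'et}}(\mathcal A,\F)$. Every weight with $k=0$ is a twist of
$\lambda^0=(0,0,-2,1)$, for which $\lambda_1=(p-1,0,0,0)$.

\begin{theorem}\label{thm:kernel}
The $\mathbf T$-modules $\ker J_{\lambda^0}$ and $H^1(\Sh_{K,\overline E},\Sym^{p-1}\V_0)$ have
isomorphic semisimplifications.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Two eigenforms are congruent if their eigenvalues agree at almost all primes. Thus, for all
$0\le k\le p-1$, every eigenform of weight $\lambda$ is congruent to one of weight $L(\lambda_1)$.
Eisenstein and endoscopic eigenforms are included.
\item The range of $k$ in (i) is optimal, by (iii). The hypothesis $p>3$ is also needed. For $p=3$,
the partial Hasse invariant $\epsilon$ of \S\ref{sect:filtr} has weight $(1,2)$ and is killed by
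the transfer map.
\item The prime $q$ is only used when $k=0$ and the eigensystem is not generic. We do not know
whether it can be omitted in that case.
\end{enumerate}
\end{remark}

\subsection{Theta operators}
Our main tool is the theta operator $\theta$ of de Shalit--Goren \cite{dSG16}. We show that on a
Fermat curve it becomes the derivation $\sum x_i^{p^2}\partial/\partial x_i$, and that
$\theta^{p-1-k}$ kills $W(\lambda_2)$. A form in $\ker J_\lambda$ therefore gives an iterate of
$\theta$ that is divisible by the Hasse invariant on the whole surface, with a quotient of weight
$2-k$. For $k\ge1$ this weight is too small. The argument is modelled on the theta cycles of Tate
and Jochnowitz \cite{Joc}, which were studied for Picard modular forms in \cite[\S4]{dSG16}.

For $k=0$ the quotient is the form itself, and $\ker J_{\lambda^0}$ turns out to be a coherent
$H^1$. A calculation on the Fermat curves shows that the first Hodge--de Rham differential vanishes
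on this group. The Hodge weights lie just outside the Fontaine--Laffaille range, but this vanishing
suffices to reach \'etale cohomology through prismatic cohomology. We then reduce modulo $q$ and
restrict to the supersingular locus a second time.

\subsection{Contents of the paper}
In \S\ref{sect:surface} we recall the geometry of the Picard modular surface and the definition of
$J_\lambda$. In \S\ref{sect:theta} we construct $\theta$ and compute it on the Fermat curves.
Theorem \ref{thm:main}(i) is proved in \S\ref{sect:inj}, and Theorem \ref{thm:kernel} in
\S\ref{sect:two}. Finally, \S\ref{sect:cong} deduces the rest of Theorem \ref{thm:main}.

\subsection{Notation}
A superscript $(p)$ on a bundle or a section denotes pullback by the absolute Frobenius, and a star
denotes a dual. For $x=(x_1,x_2,x_3)$ we put $x^{(p^i)}=(x_1^{p^i},x_2^{p^i},x_3^{p^i})$, and we
use the usual dot and cross products. We write $\Zb$ for the Witt vectors of $\F$.

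\section{The Picard modular surface}\label{sect:surface}

\subsection{The Hodge and conjugate filtrations}\label{sect:filtr}
Let $X$ be the toroidal compactification of $\Sh_{K,\F}$. It is a smooth projective surface, and it
lifts to $\Zb$ together with its boundary divisor. Differentials and vector fields will be
logarithmic along the boundary. We replace automorphic bundles by their canonical extensions, which
does not change their global sections \cite{Lan16}.

The line bundles $\delta$ and $\det=\det\cH_0$ are trivial \cite[\S3.3]{Son}. We fix
trivializations, which are horizontal because both connections come from Frobenius pullbacks. They
are not Hecke-equivariant, and we will restore the twists wherever the Hecke action matters.

The polarization gives a horizontal perfect pairing between $\cH_0$ and $\cH_1$. Put
$\cL=\cP^\perp\subseteq\cH_1$ and $\cQ=\cH_1/\cL=\cP^*$. Then $\cP\cong\cQ\otimes\cL$, so
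\[
 \omega(\lambda)\cong\Sym^k\cQ\otimes\cL^{k+2}.
\]
The Kodaira--Spencer map identifies the tangent bundle with $\mathcal Hom(\cL,\cQ)$. Frobenius
induces horizontal embeddings
\[
 F:\cQ^{(p)}\longrightarrow\cH_0,\qquad F:(\cL^*)^{(p)}\longrightarrow\cH_1
\]
onto mutually orthogonal subbundles, and $F$ is adjoint to the Verschiebung $V$. These statements
remain true along the boundary \cite[\S6]{GK}.

Let $\tX$ be the total space of $\cL$ with the zero section removed, and let $e$ be the tautological
section of $\cL\subseteq\cH_1$ over $\tX$. We view sections of $\cL^w$ as homogeneous functions on
$\tX$, and say that they have \textit{weight} $w$. Define
\[
 e'=F\big((e^{-1})^{(p)}\big)\in\cH_1,\qquad
 \epsilon=e\wedge e'\in\cP\subseteq\cH_0=\textstyle\bigwedge^2\cH_1,\qquad
 h=\pm\langle F(e'^{(p)}),e\rangle .
\]
The section $e'$ is horizontal and nowhere zero. On $X$, the section $\epsilon$ belongs to
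$\cP\otimes\cL^{p-1}$, and $h$ is the Hasse invariant, of weight $p^2-1$. Its sign will be fixed in
Lemma \ref{lem:thetap}. The Kodaira--Spencer isomorphism says that
\begin{equation}\label{eq:KS}
 T_{\tX}\longrightarrow\cH_1,\qquad v\longmapsto\nabla_ve
\end{equation}
is an isomorphism. It sends the Euler vector field to $e$.

The superspecial points are those where $e'\in\cL$, that is, the zeros of $\epsilon$. Since $e'$ is
horizontal, \eqref{eq:KS} shows that these zeros are simple. Let $\cI$ be their ideal sheaf.
Viewing sections of $\Sym^j\cQ$ as polynomials on $\cP$, we get for $j\geq 1$ exact sequences
\begin{equation}\label{eq:koszul}
 0\longrightarrow\Sym^{j-1}\cQ\otimes\cL^{l-p}\xrightarrow{\ e'\ }\Sym^j\cQ\otimes\cL^l
 \xrightarrow{\ s\mapsto s(\epsilon)\ }\cI^j\cL^{l+j(p-1)}\longrightarrow0 .
\end{equation}

\subsection{The supersingular locus}\label{sect:ss}
We use the following facts from \cite{Vol,dSG17}. The divisor of $h$ on $X$ is the reduced
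supersingular locus $S$, and it does not meet the boundary. The singularities of $S$ are the
superspecial points, and $p+1$ smooth branches with distinct tangents pass through each. The
normalization $\nu:Z\to S$ has one component $C$ for each point of $\Sh'_{K,\F}$. It is the Fermat
curve $x\cdot x^{(p)}=0$, and its superspecial points are its $\F_{p^2}$-points.

Here $x$ is a vector in the $\tau_0$-part $\F^3$ of the de Rham cohomology at the given point of
$\Sh'_{K,\F}$. Let $\cF_1\subseteq\cF_2\subseteq\cO_C^3$ be the line spanned by $x$ and the plane
orthogonal to $x^{(p)}$. The family of isogenies in \cite[Theorem 4.7 and its proof]{Son} induces a
horizontal surjection
\begin{equation}\label{eq:isogeny}
 \cH_0|_C\longrightarrow\cF_2,
\end{equation}
under which $\cP$ is the preimage of $\cF_1$. Let $\cP_0$ be its kernel.

Let $\tC$ be the punctured affine cone over $C$, so that sections of $\cO_C(m)$ are functions of
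\textit{degree} $m$ on $\tC$. The equation $v\times w=\vol(v,w)\,x^{(p)}$ defines a horizontal
volume form on $\cF_2$ over $\tC$. By \eqref{eq:isogeny}, the linear form $\vol(x,\cdot)$ generates
$\cL\subseteq\cF_2^*\subseteq\cH_1$. We obtain an \'etale map
\[
 \tC\longrightarrow\tX\times_XC,\qquad e=\vol(x,\cdot),
\]
which identifies $\cL|_C$ with $\cO_C(p-1)$. Finally, put $A=\vol(x,x^{(p^2)})$. It has degree
$p^2-p+1$ and vanishes at the $p^3+1$ superspecial points of $C$. Hence these zeros are simple and
there are no others.

\subsection{The transfer map}\label{sect:transfer}
Put $m=2p-2-k$. Projection from $\cP$ to $\cP/\cP_0$ sends $f\in M_K(\lambda)$ to a section $f_C$ of
$\cO_C(m)\otimes\det^{b-2}\otimes\delta^{d+2}$ \cite[Theorem 4.12]{Son}. The space $H^0(C,\cO_C(m))$
surjects onto the degree $m$ part of
\[
 \F[x_1,x_2,x_3]/(x_1^p,x_2^p,x_3^p),
\]
which is irreducible \cite{Dot} of highest weight $(0,k+1-p,1-p,0)$. The images of the $f_C$ in
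this quotient form the algebraic modular form $J_\lambda f$; see \cite[\S\S5--6]{Son}. Thus
\begin{equation}\label{eq:kerJ}
 J_\lambda f=0\iff f_C\in(x_1^p,x_2^p,x_3^p)\text{ for every }C.
\end{equation}

\begin{remark}
The resulting highest weight is $(b-2,a-p-1,b-p-1,d+2)$. It gives the representation $L(\lambda_1)$
of $G(\F_p)$, because $\det^{p+1}=\delta^3$ on this group. This factor $\delta^3$ is the reason why
the last coordinate of our $\lambda_1$ is $d-1$, whereas \cite{Son} has $d+2$.
\end{remark}

\subsection{Vanishing in low weight}

\begin{lemma}\label{lem:van}
\begin{enumerate}[(i)]
\item $H^0(X,\cL^w)=H^1(X,\cL^w)=0$ for $w<0$.
\item $H^0(X,\cI^j\cL^w)=0$ if $j\ge1$, $w\le jp$ and $w<p^2-1$.
\item $H^0(X,\Sym^j\cQ\otimes\cL^l)=0$ if $0\le j\le p$ and $l<\min(j,p-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \cite[Corollary 3.8]{Har}, on a surface with a normal crossings divisor that lifts modulo $p^2$,
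one has $H^i(\cO(-\lceil B\rceil))=0$ for $i<2$ whenever $B$ is an ample $\mathbb Q$-divisor whose
fractional part is supported on that divisor. Subtracting a small multiple of the boundary from
$\cL^{-w}$ gives such a $B$, and (i) follows.

A section as in (ii) restricts on $C$ to a function of degree $w(p-1)$ that is divisible by $A^j$.
Since $w(p-1)<j(p^2-p+1)$, the restriction is zero. So the section is divisible by $h$, and the
quotient vanishes by (i). Part (iii) follows from (i), (ii) and \eqref{eq:koszul} by induction on $j$.
\end{proof}

\section{The theta operator}\label{sect:theta}

\subsection{Construction}
Using \eqref{eq:KS}, we define $\theta$ to be the vector field on $\tX$ satisfying
\[
 \nabla_\theta e=e' .
\]
It is a derivation that raises weights by $p+1$. Up to normalization it is the operator of
\cite{dSG16}, but we will derive what we need directly from this definition. Note that
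$\nabla_\theta^2e=0$ and $\nabla_\theta\epsilon=0$. Over a superspecial point, $\theta$ is a
non-zero multiple of the Euler field.

By Katz \cite[Theorem 3.2]{Kat}, the $p$-curvature $\psi(v)=\nabla_v^p-\nabla_{v^p}$ of the
Gauss--Manin connection is, up to sign, the composite of $V$, the Frobenius pullback of the
Kodaira--Spencer map, and $F$. On $\cH_1$ this reads
\begin{equation}\label{eq:pcurv}
 \psi(v)t=\pm\big\langle F\big((\nabla_ve)^{(p)}\big),t\big\rangle\,e' .
\end{equation}

\begin{lemma}\label{lem:thetap}
For a suitable choice of the sign of $h$, we have $\theta^p=h\theta$ and $\theta h=0$.
\end{lemma}
\begin{proof}
As $\nabla_\theta^pe=0$, formula \eqref{eq:pcurv} gives $\nabla_{\theta^p}e=-\psi(\theta)e=he'$.
This is the first claim. The second follows because $\theta$ commutes with $\theta^p$.
\end{proof}

\subsection{The kernel and the image}
For a local basis $s_1,s_2$ of $\cQ$, put $y_i=\langle F(s_i^{(p)}),e\rangle$. These functions have
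weight $-1$ and vanish at the superspecial points.

\begin{lemma}\label{lem:local}
On $\cO_{\tX}$, the kernel of $\theta$ is free over $\cO_{\tX}^p$ with basis $y_1^iy_2^j$ for
$0\le i,j\le p-1$. The image of $\theta$ is the kernel of $\theta^{p-1}-h$.
\end{lemma}
\begin{proof}
We have $dy_i(v)=\langle F(s_i^{(p)}),\nabla_ve\rangle$, so $dy_1,dy_2$ form a basis of the
annihilator of $\theta$. Away from the boundary we complete $y_1,y_2$ to \'etale coordinates, and
then $\theta=\gamma\,\partial/\partial y_3$ for a unit $\gamma$. Near the boundary we let $y_3$ be
a local equation of it. As $dy_1,dy_2$ have no residue, $dy_1,dy_2,dy_3/y_3$ form a basis of the
logarithmic differentials. So we again have \'etale coordinates, and
$\theta=\gamma y_3\,\partial/\partial y_3$. The first claim follows in both cases.

The operator $\theta^{p-1}-h$ is linear over $\ker\theta$ and kills the image of $\theta$. It is
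non-zero, having order exactly $p-1$. Away from the boundary the image of $\theta$ is a direct
summand of corank one over $\ker\theta$, so it is the whole kernel. Near the boundary $h$ is a unit,
and $\theta^{p-1}f=hf$ gives $f=\theta(\theta^{p-2}f/h)$.
\end{proof}

In weight $w$, only the monomials with $i+j\equiv-w\pmod p$ can occur. We will use three
consequences. First, a local section of $\cL^w$ killed by $\theta$, with $p\mid w$, has its
differential in $\cI^{p-1}\Omega^1_{\tX}$. Second, the $p$-linear map $\kappa(s)=s^{(p)}(Ve)$
fits into an exact sequence of abelian sheaves on $X$
\begin{equation}\label{eq:four}
 0\longrightarrow\Sym^{p-1}\cQ\xrightarrow{\ \kappa\ }\cL^{1-p}\xrightarrow{\ \theta\ }\cL^2
 \xrightarrow{\ \theta^{p-1}-h\ }\cL^{p^2+1}.
\end{equation}
The third is the following.

\begin{corollary}\label{cor:thetainj}
The operator $\theta$ is injective on $H^0(X,\cL^{pk+2})$ for $0\le k\le p-3$.
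\end{corollary}
\begin{proof}
The kernel lies in $H^0(X,\cI^{p-2}\cL^{pk+2})$, which vanishes by Lemma \ref{lem:van}(ii).
\end{proof}

\subsection{Restriction to the Fermat curves}
Since $\theta h=0$ and $C\to X$ is unramified, $\theta$ induces a vector field on $\tC$, of degree
$p^2-1$. The vector field $\theta_0=\sum_ix_i^{p^2}\partial/\partial x_i$ is also tangent to $\tC$,
and $\theta_0A=\vol(x^{(p^2)},x^{(p^2)})=0$.

\begin{lemma}\label{lem:curve}
There are constants $c,c'\in\F^\times$ and a generator $\epsilon_0$ of $\cP_0$ over $\tC$ such that
\[
 \theta=c\,\theta_0,\qquad \epsilon=A\epsilon_0,\qquad Ve=c'A\,\epsilon_0^{(p)}
 \qquad\text{on }\tC .
\]
\end{lemma}
\begin{proof}
The vector $\theta x$ lies in $\cF_2$, and $e'=\vol(\theta x,\cdot)$. So $\vol(x,\theta x)$
vanishes exactly at the superspecial points. It has the same degree as $A$, hence equals $cA$ with
$c\ne0$. Therefore $\theta x=cx^{(p^2)}+\beta x$ for some function $\beta$. From
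$\nabla_\theta^2e=0$ we get
\[
 0=\theta^2x=c\beta\,x^{(p^2)}+(\theta\beta+\beta^2)\,x,
\]
so $\beta=0$. This proves the first formula.

Generically $e$ and $e'$ span $\cF_2^*$, whose annihilator is $\cP_0$. Thus $\epsilon\in\cP_0$. Its
zeros are the simple zeros of $A$, which gives the second formula. The equation $h=0$ says that
$e'^{(p)}$ annihilates $Ve\in\cP^{(p)}$, so $Ve=B\epsilon_0^{(p)}$ for a function $B$. As $e$ and
$\epsilon_0$ have degrees $1-p$ and $-p$, the function $B$ has degree $p^2-p+1$. It vanishes exactly
at the superspecial points, so $B=c'A$.
\end{proof}

\begin{corollary}\label{cor:divide}
If $f\in\ker J_\lambda$, then $\theta^{p-1-k}(f(\epsilon))=hg_1$ for some $g_1\in H^0(X,\cL^{2-k})$.
\end{corollary}
\begin{proof}
On $C$ we have $f(\epsilon)=A^kf(\epsilon_0)$, and $f(\epsilon_0)$ is a constant multiple of $f_C$.
By \eqref{eq:kerJ} it is a sum of terms $x_i^pv_i(x)$, where the $v_i$ are polynomials of degree
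$p-2-k$. The derivation $\theta_0$ kills $A$ and $x_i^p$, and $\theta_0^2$ kills each $x_i$. Hence
$\theta^{p-1-k}(f(\epsilon))$ vanishes on $S$. Its weight is
$pk+2+(p+1)(p-1-k)=(p^2-1)+(2-k)$.
\end{proof}

\subsection{De Rham complexes}
For $1\le n\le p-1$, let $\DR_n$ be the de Rham complex of $\Sym^n\cH_1$ on $X$, with its Hodge
filtration. Its $j$th graded piece is
\[
 \cL^j\otimes\big[\Sym^{n-j}\cQ\longrightarrow\Sym^{n-j+1}\cQ\otimes\cQ^*
 \longrightarrow\Sym^{n-j+2}\cQ\otimes\textstyle\bigwedge^2\cQ^*\big],
\]
where symmetric powers of degree outside $[0,n]$ are omitted. The two maps are the Koszul
differentials multiplied by $j$ and $j-1$, and these integers are units when the corresponding map
is present. Therefore
\begin{equation}\label{eq:BGG}
 \gr^0\DR_n=\Sym^n\cQ,\qquad \gr^1\DR_n\simeq\Sym^{n+1}\cQ\otimes\cL^2[-1],\qquad
 \gr^{n+2}\DR_n=\cL^{n+3}[-2],
\end{equation}
and the other graded pieces are acyclic. Let
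\[
 D:\Sym^n\cQ\longrightarrow\Sym^{n+1}\cQ\otimes\cL^2
\]
be the connecting map. This is the usual BGG operator. It is linear over $p$th powers, so it can be
twisted by $\cL^p$. Such twists are examples of the theta linkage maps of Ortiz \cite{Ort}.

\begin{lemma}\label{lem:D}
For a local section $s$ of $\Sym^n\cQ$, we have $(Ds)(\epsilon)=\pm\theta(s(\epsilon))$.
\end{lemma}
\begin{proof}
Lift $s$ to a section $\tilde s$ of $\Sym^n\cH_1$. Since $\nabla_\theta\epsilon=0$, we have
$\theta(s(\epsilon))=(\nabla_\theta\tilde s)(\epsilon)$. This is obtained from the image of
$\nabla\tilde s$ in $\Sym^n\cQ\otimes\cQ^*\otimes\cL$ by evaluating the first factor at $\epsilon$
and the second at $e'$. Under $\cQ^*\cong\cQ\otimes\cL$, evaluation at $e'$ becomes evaluation at
$\pm\epsilon$. Finally, $Ds$ is obtained by multiplying the two factors.
\end{proof}

\section{Injectivity of the transfer}\label{sect:inj}
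Corollary \ref{cor:thetainj} does not cover $k=p-2$, so we treat this weight first.

\begin{lemma}\label{lem:pminus2}
If $f\in H^0(X,\Sym^{p-2}\cQ\otimes\cL^p)$ satisfies $\theta(f(\epsilon))=0$, then $f=0$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:D} and \eqref{eq:koszul}, the section $Df$ comes from
$H^0(X,\Sym^{p-2}\cQ\otimes\cL^2)$. This space vanishes by Lemma \ref{lem:van}(iii), as $p\ge5$.
So $Df=0$, and by \eqref{eq:BGG} the form $f$ lifts to a global horizontal section $\tilde f$ of
$\Sym^{p-2}\cH_1\otimes\cL^p$.

A horizontal section is killed by the $p$-curvature. By \eqref{eq:pcurv}, this means that
$\tilde f$, viewed as a polynomial on $\cH_0$, has zero derivative in all directions of
$F(\cQ^{(p)})=(e')^\perp$. Its degree is less than $p$, so it is a multiple of $e'^{\,p-2}$. The
coefficient has weight $p-p(p-2)<0$, and hence vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
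Let $f\in\ker J_\lambda$ and put $g=f(\epsilon)\in H^0(X,\cI^k\cL^{pk+2})$. By \eqref{eq:koszul},
the kernel of $f\mapsto f(\epsilon)$ is $H^0(X,\Sym^{k-1}\cQ\otimes\cL^{k+2-p})$. This vanishes by
Lemma \ref{lem:van}(iii), so $g=0$ implies $f=0$. Corollary \ref{cor:divide} gives
\[
 \theta^{p-1-k}g=hg_1,\qquad g_1\in H^0(X,\cL^{2-k}).
\]

If $k=p-1$, then $g_1=0$ and so $g=0$.

If $2\le k\le p-2$, then $g_1$ is either zero or a locally constant function. So $\theta^{p-k}g=0$,
and therefore $h\theta g=\theta^pg=0$. We conclude by Corollary \ref{cor:thetainj} if $k\le p-3$,
and by Lemma \ref{lem:pminus2} if $k=p-2$.

If $k=1$, then applying $\theta^2$ gives $h\theta g=h\theta^2g_1$. Thus $g=\theta g_1$, by
Corollary \ref{cor:thetainj}. Over a superspecial point $g$ vanishes, and $\theta$ is a non-zero
multiple of the Euler field. As $g_1$ has weight $1$, it vanishes there too. Hence
$g_1\in H^0(X,\cI\cL)$, which is zero by Lemma \ref{lem:van}(ii). So $g=0$.
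\end{proof}

\section{The kernel in weight two}\label{sect:two}
In this section $\lambda=\lambda^0$ and $J=J_{\lambda^0}$. We put $n=p-1$.

\subsection{Coherent cohomology}

\begin{lemma}\label{lem:r}
Let $f\in H^0(X,\cL^2)$ satisfy $\theta^{p-1}f=hf$. Then for each $C$ there is a homogeneous
polynomial $r$ of degree $p$ with $f|_C=\theta(r/A)$.
\end{lemma}
\begin{proof}
Put $\Phi=\theta^{p-2}f$. It has weight $p^2-p$, and $\theta\Phi=hf$. Over the smooth locus of $S$,
the form $d\Phi$ kills $\theta$ and the Euler field, which span the tangent bundle of $\tX|_S$. So
$d\Phi\equiv r'\,dh\pmod h$ there, for a section $r'$ of $\cL^{1-p}$ on the smooth locus. Taking
the Lie derivative along $\theta$ gives $f\,dh\equiv(\theta r')\,dh\pmod h$. Thus
$f|_C=\theta r'$.

It remains to see that $r'$ has at most simple poles on $C$, as we can then take $r=Ar'$. Near a
superspecial point, write $f=\theta\phi$ using \eqref{eq:four}. Then $\Phi-h\phi$ is killed by
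$\theta$ and has weight divisible by $p$, so its differential lies in $\cI^{p-1}\Omega^1_{\tX}$.
Since $h\in\cI^{p+1}$, the same is true of $d\Phi$. On the other hand, $h$ is a product of equations
of the $p+1$ branches, so $dh$ vanishes to order exactly $p$ along each branch.
\end{proof}

\begin{proposition}\label{prop:coh}
We have $\ker J=\{f:\theta^{p-1}f=hf\}$. The connecting map of \eqref{eq:four} is a $p^{-1}$-linear
bijection
\[
 \ker J\longrightarrow H^1(X,\Sym^n\cQ),
\]
and it commutes with change of level and with translation by $G(\A_f^p)$.
\end{proposition}
\begin{proof}
If $Jf=0$, then $\theta^{p-1}f=hg_1$ with $g_1$ of weight $2$. Applying $\theta$ gives
$\theta f=\theta g_1$, so $f=g_1$ by Corollary \ref{cor:thetainj}. Conversely, let $f$ and $r$ be
as in Lemma \ref{lem:r}. Euler's formula gives $x\cdot\operatorname{grad}r=0$, so
$\operatorname{grad}r=v\times x$ for a vector $v$ of polynomials. Then
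\[
 \theta_0r=(v\times x)\cdot x^{(p^2)}=A\;v\cdot x^{(p)},
\]
and $Jf=0$ by \eqref{eq:kerJ}.

The connecting map is bijective by Lemma \ref{lem:van}(i). For the last claim we restore the twists.
Equivariantly, $\cH_0/\cP=\cL^{-1}\otimes\delta$ and $\cQ=\cP^*\otimes\delta$, and $\delta^{p-1}$ is
trivial. So $\kappa$ takes values in $\cL^{1-p}$, and $\theta$ maps this to
$\cL^2\otimes\delta^{-1}=\omega(\lambda^0)$.
\end{proof}

\subsection{The Hodge--de Rham differential}

\begin{proposition}\label{prop:d1}
The map $D:H^1(X,\Sym^{p-1}\cQ)\to H^1(X,\Sym^p\cQ\otimes\cL^2)$ is zero.
\end{proposition}
\begin{proof}
We first show that the target is detected on the Fermat curves. Put $w=p^2-p+2$. There are exact
sequences
\begin{gather*}
 0\longrightarrow\Sym^{p-1}\cQ\otimes\cL^{2-p}\longrightarrow\Sym^p\cQ\otimes\cL^2
 \longrightarrow\cI^p\cL^w\longrightarrow0,\\
 0\longrightarrow\cL^{3-p}\xrightarrow{\ h\ }\cI^p\cL^w\longrightarrow\nu_*(A^p\cL^w|_Z)
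 \longrightarrow0 .
\end{gather*}
The first is \eqref{eq:koszul}. The second is exact on the right because, at a superspecial point,
the product of the equations of $p$ branches lies in $\cI^p$ and has order exactly $p$ on the
remaining branch. Now $H^1(X,\cL^{3-p})=0$ by Lemma \ref{lem:van}(i). Twisting \eqref{eq:four}
exhibits $\Sym^{p-1}\cQ\otimes\cL^{2-p}$ as the kernel of a map
$\cL^{1+p-p^2}\to\cL^{2+2p-p^2}$ between negative powers of $\cL$, so its $H^1$ vanishes by the same
lemma. Therefore evaluation at $\epsilon$ gives an injection
\[
 H^1(X,\Sym^p\cQ\otimes\cL^2)\hookrightarrow\bigoplus_CH^1(C,A^p\cL^w|_C).
\]

Let $\xi\in H^1(X,\Sym^{p-1}\cQ)$ correspond to $f\in\ker J$. On a suitable open cover we have
$f=\theta\phi_i$, and $\xi$ is represented by the cocycle $(s_{ij})$ with
$\kappa(s_{ij})=\phi_i-\phi_j$. Fix $C$, and let $r$ be as in Lemma \ref{lem:r}. The function
$A\phi_i-r$ has degree $p$ and is killed by $\theta$. So its differential vanishes, and
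\[
 A\phi_i-r=\rho_i^p
\]
for a regular local section $\rho_i$ of $\cO_C(1)$. Write $\sim$ for equality up to a non-zero
constant that is independent of $i$ and $j$. Lemma \ref{lem:curve} gives
$\kappa(s)\sim A^{p-1}s(\epsilon_0)^p$ on $C$. Hence $s_{ij}(\epsilon_0)\sim(\rho_i-\rho_j)/A$, and
Lemma \ref{lem:D} yields
\begin{equation}\label{eq:cocycle}
 (Ds_{ij})(\epsilon)\sim A^{p-2}(\theta_0\rho_i-\theta_0\rho_j).
\end{equation}

Let $r^*$ be the polynomial of degree $p^2$ defined by $r^*(x)^p=r(x^{(p^2)})$. It is a $p$th power.
We claim that $\theta_0\rho_i+r^*$ is divisible by $A^2$. Let $z\in\F_{p^2}^3$ represent a zero of
$A$ at which $\rho_i$ is defined, and choose a linear form $l$ with $\rho_i\equiv l\pmod{A^2}$ near
$z$. Since $\theta_0A=0$, we have
\[
 \theta_0\rho_i+r^*\equiv l(x^{(p^2)})+r^*(x)\pmod{A^2}.
\]
The right side vanishes at $z$, because $z^{(p^2)}=z$ and $l(z)^p=-r(z)=-r^*(z)^p$. Being a $p$th
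power, it vanishes there to order at least $p$. This proves the claim.

It follows that the functions $A^{p-2}(\theta_0\rho_i+r^*)$ are sections of $A^p\cL^w|_C$. So
\eqref{eq:cocycle} is a coboundary, and $D\xi=0$.
\end{proof}

\subsection{Prismatic cohomology}
Let $\cY$ be smooth and proper over $\Zb$, with the log structure of a relative simple normal
crossings divisor. Write $\cY^\circ$ for the complement of the divisor and $Y$ for the special fiber.
Let $\Delta$ be the complex of sheaves computing the log prismatic cohomology of $\cY$ over the
prism $(\Zb[[u]],I)$, where $I=(u-p)$ and $\varphi(u)=u^p$. Put
$M=R\Gamma(\Delta)\otimes^L\F_p$. We use the following parts of \cite[Theorem 2]{KY}, all of which
are functorial in $\cY$.
\begin{enumerate}[(a)]
\item The $j$th cohomology sheaf of $\Delta/I$ is $\Omega^j_{\cY}$. In particular, $M$ is a perfect
complex over $\F[[u]]$.
\item Frobenius identifies $\varphi^*\Delta$ with $L\eta_I\Delta$.
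\item The \'etale cohomology of $\cY^\circ_{\Cp}$ with coefficients in $\F_p$ is given by the
Frobenius invariants of $M\otimes\Cp^\flat$. Hence
$H^i(M)\otimes\Cp^\flat\cong H^i(\cY^\circ_{\Cp},\F)\otimes_\F\Cp^\flat$.
\end{enumerate}

\begin{lemma}\label{lem:lift}
Let $\xi\in H^p(Y,\cO_Y)$ satisfy $d\xi=0$ in $H^p(Y,\Omega^1_Y)$. Then the image of $\xi$ in
$H^p(M/u)$ lifts to $H^p(M)$.
\end{lemma}
\begin{proof}
We first lift modulo $u^2$. For an object $B$ of the log prismatic site, the map $\Spf(B/I)\to\cY$
extends locally to a map $\gamma:\Spf(B/I^2)\to\cY$ of log formal schemes over $\Zb$, by log
smoothness. These maps form a torsor under $\mathcal Hom(\Omega^1_\cY,IB/I^2B)$, which defines an
extension of $\Omega^1_\cY$ by the sheaf $B\mapsto IB/I^2B$. Its pullback along
$d:\cO_\cY\to\Omega^1_\cY$ agrees with the pullback of $B/I^2\to B/I$ along $\cO_\cY\to B/I$.
Indeed, each $\gamma$ splits both extensions, and
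$\gamma_1^*-\gamma_2^*=(\gamma_1-\gamma_2)\circ d$. Thus the composite of $\cO_\cY\to\Delta/I$ with
the Bockstein map $\Delta/I\to\Delta/I[1]$ factors through $d$. Reducing modulo $p$, we see that
$\xi$ lifts to $H^p(M/u^2)$.

Next we bound the torsion by the usual Frobenius argument; compare \cite{LL}. By (b) and
\cite[Lemma 6.9]{BMS}, Frobenius has an inverse up to $(u-p)^{p+2}$ on the truncations
$\tau^{\le p+2}$. These truncations compute $H^{p+1}$ modulo $p$. So multiplication by $u^{p+2}$ on
$\varphi^*H^{p+1}(M)$ factors through $H^{p+1}(M)$. Let $u^m$ generate the annihilator of the
torsion in $H^{p+1}(M)$. Then $u^{pm}$ generates that of the torsion in $\varphi^*H^{p+1}(M)$, and
so $pm\le m+p+2$. As $p\ge5$, this forces $m\le1$.

Because $\xi$ lifts modulo $u^2$, its obstruction to lifting lies in $u\cdot H^{p+1}(M)[u^2]$. We
have just shown that this group is zero.
\end{proof}

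\subsection{Proof of Theorem \ref{thm:kernel}}
We apply the preceding subsection to the $n$-fold fiber product $\cY^\circ$ of $\mathcal A$ over
$\Sh_{K,\Zb}$. By \cite[Theorem 2.15]{Lan12}, up to prime-to-$p$ isogeny it has a directed system of
compactifications $\cY$ as above, log smooth over the toroidal compactification of $\Sh_K$. Their
relative log Hodge and de Rham cohomology sheaves, with the Gauss--Manin connection, are the
canonical extensions of those of $\cY^\circ$. Moreover, translations by $G(\A_f^p)$ and the action
of $\GL_n(\cO_{E,(p)})$ extend after refining the compactification. By (a), refinement does not
change $M$. So these maps act by pullback on all the cohomology groups below.

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
The group $(\F_{p^2}^\times)^n\rtimes\mathfrak S_n$ has order prime to $p$. Lift the idempotent of
its character $\tau_1^{\otimes n}\cdot\mathrm{sgn}$ to an element $\bfe$ of the $\F$-group algebra of
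$(\cO_{E,(p)}^\times)^n\rtimes\mathfrak S_n$. Since $p\ge5$, a character $\tau_0^i\tau_1^j$ with
$0\le i,j\le3$ equals $\tau_1$ only for $(i,j)=(0,1)$. By the K\"unneth formula, $\bfe$ therefore
acts on the mod $p$ relative cohomology of $\cY^\circ$ as the projector onto $\Sym^n\cH_1$,
respectively $\Sym^n\V_1$, in degree $n$. For a finitely generated $\F[[u]]$-module with an action
of $\bfe$, a subscript $\bfe$ will denote the largest direct summand on which $\bfe$ is invertible.
This is an exact functor. The Leray spectral sequences give
\begin{align*}
 H^{n+i-j}(Y,\Omega^j_Y)_\bfe&=H^i(X,\gr^j\DR_n),\\
 H^{n+i}(\cY^\circ_{\Cp},\F)_\bfe&=H^i(\Sh_{K,\Cp},\Sym^n\V_1).
\end{align*}
By the construction of the Gauss--Manin connection as a connecting map, $d:\cO_Y\to\Omega^1_Y$
corresponds to $\pm D$.

By \eqref{eq:BGG} and Lemma \ref{lem:van}(iii), the only group $H^i(X,\gr^j\DR_n)$ with $i\le1$
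that can be non-zero is $H^1(X,\Sym^n\cQ)$. So (a) gives
\[
 H^{p-1}(M/u)_\bfe=0,\qquad H^p(M/u)_\bfe=H^p(Y,\cO_Y)_\bfe=H^1(X,\Sym^n\cQ).
\]
The first equality shows that $N_K=H^p(M)_\bfe$ is free over $\F[[u]]$. Proposition \ref{prop:d1},
Lemma \ref{lem:lift} and (c) now give
\begin{equation}\label{eq:lattice}
 N_K/u\cong H^1(X,\Sym^n\cQ),\qquad
 N_K\otimes\Cp^\flat\cong H^1(\Sh_{K,\Cp},\Sym^n\V_1)\otimes_\F\Cp^\flat,
\end{equation}
compatibly with pullbacks.

Let $t\in\mathbf T$ be a double coset operator. For a small enough level $K_1$, with projection
$\pi$ to level $K$, we can write $\pi^*t=\sum g_i^*$ as a sum of translations, both on \'etale
cohomology and on $\ker J$. The map $\pi^*$ is injective on $\ker J$, hence on $N_K/u$ by
Proposition \ref{prop:coh}. So $\pi^*$ identifies $N_K$ with a direct summand of $N_{K_1}$. It
follows that $\sum g_i^*$ maps $N_K$ into $N_{K_1}\cap\pi^*(N_K\otimes\Cp^\flat)=\pi^*N_K$. Thus $t$
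preserves the lattice $N_K$, and its reduction modulo $u$ corresponds to the action of $t$ on
$\ker J$.

Comparing characteristic polynomials in \eqref{eq:lattice}, we find that $N_K/u$ and
$H^1(\Sh_{K,\Cp},\Sym^n\V_1)$ have the same semisimplification. Finally, there are $p$-linear
bijections from these two spaces to $\ker J$ and $H^1(\Sh_{K,\Cp},\Sym^n\V_0)$ respectively, which
commute with double coset operators. The first comes from Proposition \ref{prop:coh}, and the second
from the $p$th power map on the coefficients $\F$.
\end{proof}

\section{The exotic congruence}\label{sect:cong}
In this section we put $\V=\Sym^{p-1}\V_0$ and $\sigma=L(p-1,0,0,0)$.

\subsection{Reduction at an auxiliary prime}

\begin{proposition}\label{prop:q}
Let $q$ be an auxiliary prime. Every eigensystem appearing in $H^1(\Sh_{K,\overline E},\V)$ appears,
away from $q$, in $S_{K(q)}(\sigma)$.
\end{proposition}
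\begin{proof}
The local system $\V$ extends to the smooth model of $\Sh_K$ at $q$. This model has a smooth
compactification by a relative normal crossings divisor, so we may compute the cohomology on its
geometric special fiber $X_q$. Let $j:X_q\to X_q^*$ be the minimal compactification, and let
$S_q\subseteq X_q$ be the supersingular locus. The complement $U=X_q^*\setminus S_q$ is affine,
because the Hasse invariant is a section of an ample line bundle. The group $H^1_c(U,Rj_*\V)$ is
dual to $H^3(U,j_!\V^*)$, which vanishes by Artin's theorem. Hence $H^1(X_q,\V)$ injects into
$H^1(S_q,\V)$.

Let $Z_q$ be the normalization of $S_q$, and let $Z_q^0$ be its set of superspecial points. There is
an exact sequence, equivariant for the Hecke operators away from $q$,
\[
 H^0(Z_q^0,\V)\longrightarrow H^1(S_q,\V)\longrightarrow H^1(Z_q,\V).
\]
The group uniformizing $S_q$ is again $G'$. By \cite[Theorem 6.30]{RZ} and \cite{Vol},
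\[
 Z_q=G'(\mathbb Q)\backslash\big(G'(\A_f)\times C_q\big)/K,
\]
where $K$ acts on the Fermat curve $C_q$ of degree $q+1$ through $G(\F_q)$. Let $\Lambda$ be the
self-dual lattice fixed by $K_p$. In this description, $\V_0$ is attached to the representation
$\Hom_{\cO_E,\tau_0}(\Lambda,\F)$ of $K_p$. The same representation gives the $\tau_0$-part of the
de Rham cohomology on $\Sh'_{K,\F}$, since the abelian varieties there are tensor products of a
lattice with a fixed elliptic curve. So $\V$ corresponds to the weight $\sigma$. The outer terms of
the sequence are therefore of the form $(S_{K(q)}(\sigma)\otimes R)^{G(\F_q)}$, with
$R=H^0(C_q(\F_{q^2}),\F)$ and $R=H^1(C_q,\F)$. The proposition follows.
\end{proof}

\subsection{Vanishing and non-vanishing}

\begin{lemma}\label{lem:H1}
No generic eigensystem appears in $H^1(\Sh_{K,\overline E},\V)$. For some $K^p$, this space is
non-zero.
\end{lemma}
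\begin{proof}
By Yang--Zhu \cite[Theorem 1.5]{YZ}, a generic eigensystem does not appear below the middle degree
in the $\F$-cohomology of a Shimura variety of abelian type, provided that $p$ exceeds the Coxeter
number, which is $3$ here. The first claim follows from the Hochschild--Serre spectral sequence for
the cover with full level $p$.

The second claim is a standard consequence of Rogawski's classification
\cite[\S\S12.3, 13.3, 15.2]{Rog90}, \cite{Rog92}. An automorphic character $\chi$ of
$U(2)\times U(1)$ defines a packet for $U(2,1)$. Its local packet at $v$ contains a representation
$\pi^n_v$, and also a second one $\pi^s_v$ if $v$ is not split. A member of the global packet occurs
in the discrete spectrum exactly when its number of components $\pi^s_v$ has a prescribed parity.
We can choose $\chi$ so that $\pi^n_p$ is unramified and $\pi^n_\infty$ has cohomology in degree $1$
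with coefficients in the given $\Sym^{p-1}$. We arrange the parity at a prime ramified in $E$. In
degree $1$, the $L^2$-cohomology of a Picard modular surface is its ordinary cohomology \cite{Zuc}.
So the characteristic zero lift of $\V$ has non-zero $H^1$ at some level prime to $p$, and hence so
does $\V$.
\end{proof}

\subsection{The congruence}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii) and (iii)]
We first reduce to $\lambda=\lambda^0$. For $k=0$, the pair $(\lambda,\lambda_1)$ differs from the
corresponding pair for $\lambda^0$ by $\det^b\otimes\delta^{d-1}$. This line bundle is trivial, and
$G(\A_f^p)$ acts on its sections through an abelian quotient that permutes the components of $X$
transitively. So it has a nowhere vanishing section on which $G(\A_f^p)$ acts by a character.
Multiplication by this section, and by its restriction to the Fermat curves, identifies
$J_{\lambda^0}$ with $J_\lambda$ at level $K$ and at level $K(q)$. It twists all eigensystems by
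the same character, and so preserves genericity.

Now let $f\in M_K(\lambda^0)$ be an eigenform. If $J_{\lambda^0}f\ne0$, then its eigensystem appears
in $S_K(\sigma)\subseteq S_{K(q)}(\sigma)$. Otherwise it appears in $H^1(\Sh_{K,\overline E},\V)$ by
Theorem \ref{thm:kernel}, and hence in $S_{K(q)}(\sigma)$ by Proposition \ref{prop:q}. This proves
(ii). Part (iii) follows from Theorem \ref{thm:kernel} and Lemma \ref{lem:H1}, since a non-zero
element of the kernel remains one at every smaller level.
\end{proof}

\end{document}
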